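\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathbf s}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Simple modules over $YQ(1)$ and the principal $W$-algebra]
{A short classification of simple modules over the super Yangian $YQ(1)$ and the principal $W$-algebra of $Q(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Poletaeva--Serganova classification of simple finite-dimensional modules over the super Yangian $YQ(1)$, starting from its defining relations. Their classification of simple modules over the principal $W$-algebra of $Q(n)$ then follows by computing one trace.
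\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kostant, the principal finite $W$-algebra of a reductive Lie algebra is commutative, so its simple modules are one-dimensional. For Lie superalgebras this fails. Brown, Brundan and Goodwin \cite{BBG} found the simple modules in the case of $\mathfrak{gl}(m|n)$ by means of a triangular decomposition.

The simple modules over the principal $W$-algebra $W^n$ of the queer Lie superalgebra $Q(n)$ were found by Poletaeva and Serganova \cite[Theorem 4.7]{PS21}.\footnote{Statements of \cite{PS21} are numbered as in its arXiv version.} The algebra $W^n$ is a quotient of Nazarov's super Yangian $YQ(1)$, and they went on to classify all simple finite-dimensional $YQ(1)$-modules \cite[Theorem 5.14]{PS21}. Later work treats the center of $YQ(1)$ \cite{N22,CH}, a Drinfeld presentation of $YQ(n)$ \cite{CW}, and Whittaker modules \cite{CC}. We know of no other proof of either classification.

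In this paper we prove both theorems, in the opposite order (Theorems \ref{mainY} and \ref{mainW}). The main observation concerns the series
$$\log\tfrac12\bigl(T_{1,1}(u)+T_{1,1}(-u)\bigr).$$
Its coefficients commute, and their adjoint action on a space of Clifford generators of $YQ(1)$ is \emph{linear and skew-symmetric}. On a simple module they therefore act as quadratic elements of a Clifford algebra plus constants. The constants are exactly what changes under tensoring with a one-dimensional module. Thus a simple module is determined, up to such a twist and parity, by one rational function. A rank one determinant identity shows that each possible function comes from a restricted Clifford module $V(\s)$, and also that this module is simple.

The proofs in \cite{PS21} use the freeness of $U(\h)$ over a commutative subalgebra of $W^n$, a Gram determinant, intertwiners for transpositions, the structure of the center, and the joint injectivity of the maps $YQ(1)\to W^n$. They also use a factorization of $YQ(1)$ into two subalgebras, the description of a radical, and a multiplicity count in an induced module. None of these steps is needed here, and no result of \cite{PS21} is assumed. The facts we quote are listed in Section 2. The only one specific to $W^n$ is the description of its generators in \cite{PS16,PS17}, on which \cite{PS21} also relies.

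Several ideas are borrowed. The elements $\eta_i$, the Clifford algebra they generate and the series $\chi(u)$ come from \cite{PS16,PS21}. The relations in Proposition \ref{central} and the assertions of Propositions \ref{rigid}(1) and \ref{typical} are in \cite{PS21} with other proofs, and the product form \eqref{product} appears in \cite{CH}. Taking the logarithm of a commuting series is a familiar device for Drinfeld's Yangians \cite{L,GTL}. Subtracting quadratic elements to split off a Clifford algebra is standard, see \cite{M}. The degree count in Proposition \ref{typical} is the minimal realization argument of linear systems theory \cite{K}.

\section{Notations and preliminary results}

The ground field is $\C$. Algebras, modules and submodules are $\mathbb Z_2$-graded, and $[\ ,\ ]$ is the supercommutator. We write $M\sim M'$ if $M'$ is isomorphic to $M$ or to the module $\Pi M$ with the opposite grading. Traces and dimensions are the ordinary ones.

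\subsection{Clifford algebras}
Let $L$ be a finite-dimensional space with a non-degenerate symmetric form $B$. The superalgebra $\Cl(L)$ is generated by the odd subspace $L$ with relations $[y,y']=2B(y,y')$. We use two textbook facts \cite{M}.
\begin{enumerate}
\item[(C1)] $\Cl(L)$ has exactly one simple module up to $\sim$.
\item[(C2)] There is a Lie algebra homomorphism $\rho:\mathfrak{so}(L)\to\Cl(L)_{\bar0}$ such that $[\rho(X),y]=X(y)$ for $y\in L$. In an orthonormal basis, $\rho(X)=\frac14\sum_i X(e_i)e_i$.
\end{enumerate}

\subsection{The super Yangian}
Put $\bar\imath=0$ for $i=1$ and $\bar\imath=1$ for $i=-1$. The Hopf superalgebra $Y=YQ(1)$ of \cite{N99} is generated by the coefficients of the series $T_{i,j}(u)=\delta_{ij}+\sum_{m\ge1}T_{i,j}^{(m)}u^{-m}$ of parity $\bar\imath+\bar\jmath$, where $i,j=\pm1$. The relations are $T_{-i,-j}(u)=T_{i,j}(-u)$ and
\begin{align*}
(-1)^{\bar\imath\bar k+\bar\imath\bar l+\bar k\bar l}&(u^2-v^2)[T_{i,j}(u),T_{k,l}(v)]
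=(u+v)\bigl(T_{k,j}(u)T_{i,l}(v)-T_{k,j}(v)T_{i,l}(u)\bigr)\\
&-(-1)^{\bar k+\bar l}(u-v)\bigl(T_{-k,j}(u)T_{-i,l}(v)-T_{k,-j}(v)T_{i,-l}(u)\bigr).
\end{align*}
The coproduct is $\Delta T_{i,j}(u)=\sum_k(-1)^{(\bar\imath+\bar k)(\bar\jmath+\bar k)}T_{i,k}(u)\otimes T_{k,j}(u)$.

Thus $Y$ is generated by the coefficients of
$$a(u)=T_{1,1}(u)=1+\sum_{k\ge1}a_ku^{-k},\qquad b(u)=T_{-1,1}(u)=\sum_{k\ge1}b_ku^{-k}.$$
For $j=l=1$ and $(i,k)=(1,1),\,(1,-1),\,(-1,-1)$ the relations read
\begin{align}
(u+v)(u-v-1)[a(u),a(v)]&=(u-v)\bigl(b(-v)b(-u)-b(u)b(v)\bigr),\label{aa}\\
(u^2-v^2)[a(u),b(v)]&=(u+v)\bigl(b(u)a(v)-b(v)a(u)\bigr)\label{ab}\\
&\quad+(u-v)\bigl(a(u)b(v)-a(-v)b(-u)\bigr),\nonumber\\
(v^2-u^2)[b(u),b(v)]&=(u+v)\bigl(b(u)b(v)-b(v)b(u)\bigr)\label{bb}\\
&\quad+(u-v)\bigl(a(u)a(v)-a(-v)a(-u)\bigr).\nonumber
\end{align}

Let $\mathcal F=1+u^{-2}\C[[u^{-2}]]$. For $f\in\mathcal F$ the assignment $T_{i,j}(u)\mapsto\delta_{ij}f(u)$ satisfies the relations, and so defines a module $\Gamma_f$ of dimension $(1|0)$. For any $Y$-module $M$, the module $M\otimes\Gamma_f$ is the space $M$ with $T_{i,j}(u)$ acting as $f(u)T_{i,j}(u)$.

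\subsection{The $W$-algebra}
Let $\h_n$ be the Cartan subalgebra of $Q(n)$. The algebra $U(\h_n)$ has odd generators $\xi_1,\dots,\xi_n$ and relations $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$. The elements $x_i=\xi_i^2$ are central. Put
\begin{equation}\label{wk}
w_k=\sum_{1\le i_1<\dots<i_k\le n}\bigl(x_{i_1}+(-1)^{k-1}\xi_{i_1}\bigr)\cdots(x_{i_{k-1}}-\xi_{i_{k-1}})(x_{i_k}+\xi_{i_k}),
\end{equation}
so that $w_k=0$ for $k>n$. By \cite[Theorems 3.1 and 6.2]{PS16} and \cite[Section 5]{PS17}, there is a homomorphism of superalgebras
$$\varphi_n:Y\to U(\h_n),\qquad \varphi_n(a_k+b_k)=(-1)^kw_k,$$
and the Harish-Chandra map identifies $W^n$ with its image. The reader may take $W^n=\varphi_n(Y)$ as the definition. We allow $n=0$, with $W^0=\C$, and regard $W^n$-modules as $Y$-modules through $\varphi_n$.

Every simple $W^n$-module is finite-dimensional \cite{PS16}. This is needed only in Section 5, and it holds for a general reason. Such a module is a simple ungraded module over the finitely generated algebra $W^n\rtimes\mathbb Z_2$. This algebra satisfies a polynomial identity, because it lies in $U(\h_n)\rtimes\mathbb Z_2$, which is free of finite rank over the central subalgebra $\C[x_1,\dots,x_n]$. Simple modules over a finitely generated PI algebra over a field are finite-dimensional \cite[Section 13.10]{MR}.

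Following \cite{PS21}, call $\s=(s_1,\dots,s_n)\in\C^n$ \emph{regular} if no $s_i$ vanishes, and \emph{typical} if no sum $s_i+s_j$ with $i\ne j$ vanishes. For regular $\s$, the quotient $C_\s=U(\h_n)/(x_1-s_1,\dots,x_n-s_n)$ is the Clifford algebra of the non-degenerate form $B(\xi_i,\xi_j)=\delta_{ij}s_i$. Fix a simple $C_\s$-module $V(\s)$. It is a module over $W^n$, and hence over $Y$. For $n=0$ we take $V(\s)=\C$.

\section{The structure of the super Yangian}

Write $a(u)=A(u)+a_-(u)$ and $b(u)=b_+(u)+b_-(u)$, where $A,b_+$ contain the even powers of $u$ and $a_-,b_-$ the odd powers. Set
$$D=-\tfrac12\ad a_2,\qquad \eta_0=-b_1,\qquad \eta_i=D^i\eta_0,$$
and let $E\subset Y$ be the span of $\eta_0,\eta_1,\dots$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The coefficients of $A(u)$ commute with each other.
\item The element $\eta_0^2$ is central.
\item The coefficients of $A(u)$ and $\eta_0$ generate $Y$.
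\item For all $y\in E$,
\begin{equation}\label{key}
A(u)\,\bigl(u^2y+Dy-D^2y\bigr)=\bigl(u^2y-Dy-D^2y\bigr)\,A(u).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $(u,v)\mapsto(-v,-u)$ changes the sign of the right side of \eqref{aa} and of the scalar factor on the left. Cancelling this factor gives $[a(u),a(v)]=[a(-v),a(-u)]$. Hence $[a_k,a_l]=[a_l,a_k]$ for even $k,l$, which is (1). In particular, $DA=0$.

The coefficients of $u^1$ in \eqref{aa} and \eqref{ab} give $[a_1,a(v)]=[a_1,b(v)]=0$, so $a_1$ is central. Next take the coefficients of $u^1$ in \eqref{bb}, of $v^1$ in \eqref{ab}, and of $u^0$ in \eqref{ab}. Calling the remaining variable $u$, we get, respectively,
\begin{align}
[\eta_0,b(u)]&=2a_-(u),\label{e1}\\
[a(u),\eta_0]&=2b_+(u),\label{e2}\\
Db(u)&=ub(u)+\tfrac12\bigl(\eta_0a(u)+a(-u)\eta_0\bigr).\label{e3}
\end{align}
The coefficient of $u^{-1}$ in \eqref{e1} gives $\eta_0^2=-a_1$, which proves (2).

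Now separate even and odd powers of $u$. From \eqref{e2} we get $[a_-,\eta_0]=0$ and
\begin{equation}\label{bplus}
2b_+=A\eta_0-\eta_0A.
\end{equation}
Then \eqref{e3} gives $Db_-=ub_+$ and $Db_+=ub_-+\frac12(\eta_0A+A\eta_0)$. By \eqref{bplus} and $DA=0$, the last equation becomes
\begin{equation}\label{bminus}
2ub_-=A(\eta_1-\eta_0)-(\eta_1+\eta_0)A.
\end{equation}
Since $\eta_1=-\frac12[a_2,\eta_0]$, formulas \eqref{bplus}, \eqref{bminus} and \eqref{e1} prove (3).

Finally, apply $D$ to \eqref{bminus}, and use $Db_-=ub_+$ and \eqref{bplus}:
$$u^2(A\eta_0-\eta_0A)=A(\eta_2-\eta_1)-(\eta_2+\eta_1)A.$$
This is \eqref{key} for $y=\eta_0$. Applying $D^i$ gives it for $y=\eta_i$.
\end{proof}

Define even elements $H_k\in Y$ and polynomials $P_k$, for $k\ge1$, by
$$\log A(u)=\sum_{k\ge1}H_ku^{-2k},\qquad P_k(t)=\frac{(t^2-t)^k-(t^2+t)^k}{k}.$$
The polynomial $P_k$ is odd, with leading term $-2t^{2k-1}$. So the $P_k$ form a basis of the space of odd polynomials.

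\begin{corollary}\label{linear}
The elements $H_k$ commute with each other, and together with $\eta_0$ they generate $Y$. Moreover,
\begin{equation}\label{Hy}
[H_k,y]=P_k(D)y\qquad(y\in E).
\end{equation}
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{basic}(1),(3). By \eqref{key}, conjugation by $A(u)$ preserves $E[[u^{-2}]]$ and acts there as
$$\Ad A(u)=\frac{1-(D^2+D)u^{-2}}{1-(D^2-D)u^{-2}}.$$
Now use the formal identity $\ad\log A(u)=\log\Ad A(u)$ and expand the logarithm.
\end{proof}

\begin{proposition}\label{central}
For $y,y'\in E$ we have $[Dy,y']+[y,Dy']=0$, and $[y,y']$ is central in $Y$.
\end{proposition}

\begin{proof}
Since $\eta_0^2$ is central, $[\eta_0,P_k(D)\eta_0]=[H_k,\eta_0^2]=0$ for all $k$. Hence $[\eta_0,\eta_m]=0$ for all odd $m$.

We show by induction on odd $m$ that all the elements $d_i=[\eta_i,\eta_{m-i}]$, $0\le i\le m$, vanish. We know that $d_0=d_m=0$, which settles $m=1$. For $m\geq 3$, apply the square of the derivation $D$ to $[\eta_i,\eta_{m-2-i}]=0$. This gives $d_i+2d_{i+1}+d_{i+2}=0$ for $0\le i\le m-2$. So the $(-1)^id_i$ form an arithmetic progression whose first and last terms are zero, and all $d_i=0$.

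It follows that $[\eta_{i+1},\eta_j]+[\eta_i,\eta_{j+1}]=0$ for all $i,j$. Indeed, if $i+j$ is even then both terms vanish, and if $i+j$ is odd then the sum is $D[\eta_i,\eta_j]=0$. This is the first assertion.

The same identity then holds with $D$ replaced by any odd polynomial in $D$. By \eqref{Hy}, the element $[y,y']$ commutes with every $H_k$. It also commutes with $\eta_0$, because $[\eta_i,\eta_j]=(-1)^i[\eta_0,\eta_{i+j}]$ and $[\eta_0,[\eta_0,\eta_{i+j}]]=[\eta_0^2,\eta_{i+j}]=0$. By Corollary \ref{linear} it is central.
\end{proof}

In these generators, passing from $M$ to $M\otimes\Gamma_f$ amounts to the substitution
\begin{equation}\label{twist}
\eta_0\mapsto\eta_0,\qquad H_k\mapsto H_k+\gamma_k,\qquad\text{where }\ \log f(u)=\sum_{k\ge1}\gamma_ku^{-2k}.
\end{equation}
Every sequence of scalars $\gamma_k$ occurs for some $f\in\mathcal F$. If $M$ is simple, then so is $M\otimes\Gamma_f$.

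\section{Irreducible representations of $YQ(1)$}

\subsection{Modules with a given central character}
Let $M$ be a simple finite-dimensional $Y$-module. For $y,y'\in E$, the even central element $\frac12[y,y']$ acts on $M$ by a scalar $B(y,y')$. By Proposition \ref{central}, the operator $D$ is skew-symmetric for the symmetric form $B$. Put
$$\chi_M(u)=\sum_{i\ge0}B(\eta_0,\eta_i)u^{-i-1}.$$
Since $B(\eta_i,\eta_j)=(-1)^iB(\eta_0,\eta_{i+j})$, this series determines $B$, and $\chi_M(-u)=-\chi_M(u)$.

\begin{proposition}\label{rigid}
Let $M$ and $M'$ be simple finite-dimensional $Y$-modules.
\begin{enumerate}
\item The series $\chi_M(u)$ is a rational function.
\item If $\chi_M=\chi_{M'}$, then $M'\sim M\otimes\Gamma_f$ for some $f\in\mathcal F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\subset E$ be the kernel of the form $B$. It is stable under $D$. The subspace $NM$ is a submodule, since $[H_k,N]\subset N$ and $\eta_0$ anticommutes with $N$ on $M$. The image of $N$ in $\End_\C M$ is a finite-dimensional space of anticommuting operators with square zero, so $N^mM=0$ for large $m$. Hence $NM\ne M$, and therefore $NM=0$. Conversely, an element of $E$ that acts by zero on $M$ lies in $N$.

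Thus $L=E/N$ embeds in $\End_\C M$ and is finite-dimensional. Computing in $L$, we see that $\chi_M(u)=B(\eta_0,(u-D)^{-1}\eta_0)$ is rational. This proves (1).

The form $B$ on $L$ is non-degenerate, and $M$ is a $\Cl(L)$-module. The operators $P_k(D)$ lie in $\mathfrak{so}(L)$ and commute. So the elements $q_k=\rho(P_k(D))\in\Cl(L)$ given by (C2) commute as well. Consider the even operators $c_k=H_k-q_k$ on $M$. By \eqref{Hy} they commute with $L$, and hence with $\eta_0$ and with all $q_l$. Therefore
$$[c_k,H_l]=-[q_k,H_l]=-[q_k,q_l+c_l]=0.$$
By Corollary \ref{linear} and Schur's lemma, each $c_k$ is a scalar. So $Y$ and $\Cl(L)$ have the same image in $\End_\C M$, and $M$ is a simple $\Cl(L)$-module.

The algebra $\Cl(L)$ and its elements $\eta_0$, $q_k$ depend only on $\chi_M$. If $\chi_{M'}=\chi_M$, then by (C1) we may identify $M'$ with $M$ as a $\Cl(L)$-module, after a change of parity if necessary. The two actions of $\eta_0$ then agree, and the two actions of each $H_k$ differ by a scalar. Now (2) follows from \eqref{twist}.
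\end{proof}

\subsection{The modules $V(\s)$}
For $\s\in\C^n$ put
$$R_\s(u)=\prod_{i=1}^n\frac{u+s_i}{u-s_i}.$$
This fraction is in lowest terms exactly when $\s$ is regular and typical.

\begin{proposition}\label{typical}
If $\s$ is regular and typical, then $V(\s)$ is a simple $Y$-module, and
\begin{equation}\label{product}
\frac{1+\chi_{V(\s)}(u)}{1-\chi_{V(\s)}(u)}=R_\s(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $L\subset C_\s$ be the span of $\xi_1,\dots,\xi_n$. By \eqref{wk}, the images of $\eta_0$ and $a_2$ in $C_\s$ are $e=\sum_i\xi_i$ and $\sum_{i<j}(s_is_j-\xi_i\xi_j)$. So $D$ induces the derivation $\frac12\ad\sum_{i<j}\xi_i\xi_j$ of $C_\s$, which we also call $D$. It preserves $L$:
$$D\xi_k=s_k\Bigl(\sum_{i<k}\xi_i-\sum_{i>k}\xi_i\Bigr).$$
Define $K:L\to L$ by $Ky=B(e,y)e$, so that $K\xi_k=s_k\sum_i\xi_i$. Then $D+K$ and $D-K$ are triangular, with diagonal entries $s_k$ and $-s_k$ respectively.

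Put $\chi(u)=B(e,(u-D)^{-1}e)$. Let $L'\subset L$ be any $D$-stable subspace containing $e$. It is also $K$-stable. On $L'$ the operator $(u-D)^{-1}K$ has rank at most one and trace $\chi(u)$. Hence $\det_{L'}(u-D\pm K)=(1\pm\chi(u))\det_{L'}(u-D)$, and
\begin{equation}\label{det}
\frac{1+\chi(u)}{1-\chi(u)}=\frac{\det_{L'}(u-D+K)}{\det_{L'}(u-D-K)}.
\end{equation}
Taking $L'=L$ shows that the left side equals $R_\s(u)$, whose denominator in lowest terms has degree $n$. So \eqref{det} forces $\dim L'=n$ for every such $L'$.

In particular, the images $D^ie$ of the $\eta_i$ span $L$. Thus $Y\to C_\s$ is surjective and $V(\s)$ is simple. By definition $\chi_{V(\s)}=\chi$, which gives \eqref{product}.
\end{proof}

For a non-zero finite-dimensional $Y$-module $M$ put
$$\tau_M(u)=\frac{\tr_M a(u)}{\dim M}.$$
This series depends only on the class of $M$ under $\sim$.

\begin{lemma}\label{trace}
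If $M=V(\s)\otimes\Gamma_f$, then $\tau_M(u)=f(u)\prod_{i}(1-s_iu^{-1})$. Consequently $\tau_M(-u)/\tau_M(u)=R_\s(u)$.
\end{lemma}

\begin{proof}
A product of a positive even number of distinct $\xi_i$ changes sign when its first factor is moved to the end, so its trace is zero. Hence only the terms $x_{i_1}\cdots x_{i_k}$ of \eqref{wk} contribute to the trace of $a_k$ on $V(\s)$. Tensoring with $\Gamma_f$ multiplies $a(u)$ by the even series $f(u)$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{mainY}
\begin{enumerate}
\item Up to isomorphism and change of parity, the simple finite-dimensional $YQ(1)$-modules are exactly the modules $V(\s)\otimes\Gamma_f$, where $n\ge0$, $\s\in\C^n$ is regular and typical, and $f\in\mathcal F$.
\item For two such modules, $V(\s)\otimes\Gamma_f\sim V(\s')\otimes\Gamma_g$ if and only if $\s'$ is a permutation of $\s$ and $f=g$.
\end{enumerate}
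\end{theorem}

\begin{proof}
(1) The listed modules are simple by Proposition \ref{typical} and \eqref{twist}. Let $M$ be simple and finite-dimensional, and put $R=(1+\chi_M)/(1-\chi_M)$. By Proposition \ref{rigid}(1), $R$ is rational. Since $\chi_M$ is odd and vanishes at infinity, $R(u)R(-u)=1$ and $R(\infty)=1$.

Let $s_1,\dots,s_n$ be the poles of $R$, with multiplicity. Then its zeros are $-s_1,\dots,-s_n$, so $R=R_\s$ and this fraction is in lowest terms. Thus $\s$ is regular and typical, and $\chi_M=\chi_{V(\s)}$ by \eqref{product}. Proposition \ref{rigid}(2) gives $M\sim V(\s)\otimes\Gamma_f$.

(2) Let $M=V(\s)\otimes\Gamma_f$. By Lemma \ref{trace}, $\tau_M$ determines $R_\s$, hence $\s$ up to permutation, and then $f$. This proves the ``only if'' part. Conversely, let $\s'$ be a permutation of $\s$. By \eqref{product} and Proposition \ref{rigid}(2), $V(\s')\sim V(\s)\otimes\Gamma_h$ for some $h\in\mathcal F$. Lemma \ref{trace} gives $h=1$. So $V(\s')\sim V(\s)$, and it remains to tensor with $\Gamma_f$.
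\end{proof}

\section{Representations of the principal $W$-algebra}

\subsection{The modules $S(\mathbf t,\lambda)$}
We first check that the modules constructed in \cite{PS21} are well defined, and identify them as $Y$-modules.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item Inside $U(\h_{m+l})=U(\h_m)\otimes U(\h_l)$ we have $W^{m+l}\subset W^m\otimes W^l$. If $\Gamma_f$ is a $W^m$-module and $M$ is a $W^l$-module, then their outer tensor product $\Gamma_f\boxtimes M$, restricted to $W^{m+l}$, is isomorphic to $M\otimes\Gamma_f$ as a $Y$-module.
\item For every $t\ne0$, the $Y$-module $\Gamma(t)=\Gamma_{1+tu^{-2}}$ is a $W^2$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split each product in \eqref{wk} into the factors with index at most $m$ and the remaining $j$ factors. The first part is a term of $w_{k-j}\in U(\h_m)$ with every $\xi_i$ multiplied by $(-1)^j$. Writing $c(u)=a(u)+b(u)$, we obtain
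$$\varphi_{m+l}(c(u))=\varphi_m(a(u))\otimes\varphi_l(c(u))+\varphi_m(b(u))\otimes\varphi_l(c(-u)).$$
This gives the inclusion. On $\Gamma_f\boxtimes M$ the right side acts as $f(u)\varphi_l(c(u))$, as required.

(2) Choose $s$ with $s-s^2=t$; then $s\neq0$. On $V(s,-s)$ we have $(\xi_1+\xi_2)^2=0$, so there is a homogeneous vector $v\ne0$ with $\xi_2v=-\xi_1v$. Then $w_1v=0$ and
$$w_2v=(s-\xi_1)(-s-\xi_1)v=(s-s^2)v=tv.$$
Taking homogeneous components, we see that $\C v$ is a $W^2$-submodule and $\C v\sim\Gamma(t)$.
\end{proof}

Let $n=r+2p+q$ with $r,p,q\ge0$. Let $\mathbf t\in(\C\setminus\{0\})^p$, and let $\lambda\in\C^q$ be regular and typical. As in \cite{PS21}, define the $W^n$-module
$$S(\mathbf t,\lambda)=\C\boxtimes\Gamma(t_1)\boxtimes\dots\boxtimes\Gamma(t_p)\boxtimes V(\lambda)$$
by restriction along $W^n\subset W^r\otimes(W^2)^{\otimes p}\otimes W^q$. Here $\C$ is the restriction to $W^r$ of the trivial $U(\h_r)$-module. By Lemma \ref{blocks}, as $Y$-modules,
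\begin{equation}\label{S}
S(\mathbf t,\lambda)\simeq V(\lambda)\otimes\Gamma_f,\qquad f(u)=\prod_{j=1}^p(1+t_ju^{-2}).
\end{equation}

\subsection{The classification}

\begin{theorem}\label{mainW}
\begin{enumerate}
\item Each $W^n$-module $S(\mathbf t,\lambda)$ is simple.
\item If $M$ is a simple $W^n$-module, then $M\sim S(\mathbf t,\lambda)$ for some $\mathbf t$ and $\lambda$.
\item $S(\mathbf t,\lambda)\sim S(\mathbf t',\lambda')$ if and only if $\mathbf t'$ is a permutation of $\mathbf t$ and $\lambda'$ is a permutation of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $W^n$ is a quotient of $Y$, parts (1) and (3) follow from \eqref{S} and Theorem \ref{mainY}.

Let $M$ be a simple $W^n$-module. It is finite-dimensional, so $M\sim V(\lambda)\otimes\Gamma_f$ for some regular typical $\lambda\in\C^q$ and some $f\in\mathcal F$. Since $\varphi_n(a_k)=0$ for $k>n$, both series
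$$\tau_M(u)=f(u)\prod_{i=1}^q(1-\lambda_iu^{-1}),\qquad \tau_M(-u)=f(u)\prod_{i=1}^q(1+\lambda_iu^{-1})$$
are polynomials in $u^{-1}$ of degree at most $n$. The two products are coprime in $\C[u^{-1}]$, so $f$ is a polynomial by B\'ezout's identity. Write $f=\prod_{j=1}^p(1+t_ju^{-2})$ with all $t_j\ne0$. Comparing degrees gives $2p+q\le n$. By \eqref{S} with $r=n-2p-q$, we get $M\sim S(\mathbf t,\lambda)$.
\end{proof}

The trace also gives a uniform way to state the result.

\begin{corollary}
The map $M\mapsto\tau_M$ is a bijection from the simple $W^n$-modules, taken up to $\sim$, onto the polynomials in $u^{-1}$ of degree at most $n$ with constant term $1$.
\end{corollary}

\begin{proof}
Grouping opposite roots in pairs, we can write any such polynomial as
$$\prod_{j=1}^p(1+t_ju^{-2})\prod_{i=1}^q(1-\lambda_iu^{-1}),$$
with all $t_j\neq0$, $\lambda$ regular and typical, and $2p+q\le n$. By \eqref{S} and Lemma \ref{trace}, this is $\tau_{S(\mathbf t,\lambda)}$. The map is injective by Lemma \ref{trace} and Theorem \ref{mainY}.
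\end{proof}

\bigskip
\noindent\emph{Keywords:} super Yangian, queer Lie superalgebra, finite $W$-algebra, Clifford algebra.

\end{document}
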